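\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\homo}{{\mathrm H}}
\newcommand{\Nd}{\mathrm{Nd}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qusn}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Fibred surgeries on null-homotopic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni described the surgeries on null-homotopic knots that yield fibred $3$--manifolds, assuming that the core of the surgery has winding number zero. We treat winding number one, for knots having a null-homotopy with few cancelling double points. Such a knot must be fibred. Its zero surgery also determines the Thurston norm of each Seifert class, which gives new cases of Ni's conjecture on Property~G. In winding number zero we show that the knot is always fibred. The main tool is Klyachko's method for planar diagrams, combined with the loop theorem.
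\end{abstract}

\section{Introduction}

Which Dehn surgeries produce surface bundles over the circle? For null-homotopic knots, Ni \cite{NiSurg} answered this when the core of the surgery has intersection number zero with the fibre. Here we take up intersection number one, the case which occurs for knots in rational homology spheres. Manifolds are compact and oriented throughout.

Let $Y$ be a connected $3$--manifold whose boundary is a possibly empty union of tori, and let $L\subset Y$ be a null-homotopic knot. We write $M$ for its exterior, $\mu,\lambda\subset T=\partial\Nd(L)$ for its meridian and longitude, and $X_0$ for the zero surgery. The knot is {\it fibred} if $M$ has a fibration whose fibre meets $T$ in a single longitude.

The part of a generic null-homotopy which lies in $M$ is a map $f\co(Q,\partial Q)\to(M,T)$ of a connected planar surface. One component of $\partial Q$ represents $\lambda+j\mu$ for some $j$, and each of the others represents $\pm\mu$. We call the coefficient of $\mu$ the {\it weight} of the component.

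\begin{defn}
Two components of $\partial Q$ {\it cancel} if their weights have opposite signs, and they are joined by a path in $Q$ whose image is homotopic in $X_0$, rel endpoints, into the surgery solid torus. List each component as many times as the absolute value of its weight, and let $c(f)$ be the largest number of disjoint cancelling pairs in the list. The null-homotopy is {\it efficient} if $2c(f)\le|j|$.
\end{defn}

In particular, $f$ is efficient if no two components cancel. Proposition~\ref{Clasp} below gives criteria that can be checked in $Y$. We can now state the main theorem.

\begin{thm}\label{Main}
Suppose $L\subset Y$ is a nontrivial null-homotopic knot, $X$ is obtained by surgery on $L$ along a slope $\alpha\ne\mu$, and $K\subset X$ is the core of the surgery. Suppose $X$ fibres over the circle with fibre $F$, and either

\noindent{\rm1)} $[K]\cdot[F]=0$, or

\noindent{\rm2)} $[K]\cdot[F]=\pm1$ and $L$ has an efficient null-homotopy.

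\noindent Then $L$ is a fibred knot. In Case {\rm2)}, moreover, $\alpha=\lambda$ and $K$ is isotopic to a section of the fibration.
\end{thm}

In Case 1), Ni's theorem \cite[Theorem~1.1]{NiSurg} says that $K$ can be isotoped into $F$, and that $\mu$ is then the framing given by $F$. The fibredness of $L$ follows quickly from this. Nearly all of our work goes into Case 2).

\begin{cor}
Suppose $L$ is a nontrivial knot with an efficient null-homotopy in a rational homology sphere. If a surgery on $L$ fibres over the circle, then it is the zero surgery, and $L$ is fibred.
\end{cor}
\begin{proof}
Only the zero surgery has $b_1>0$. Its core generates $\homo_1(X_0)$ modulo torsion, so it has intersection number $\pm1$ with a connected fibre.
\end{proof}

These results bear on a question of Boileau.

\begin{qusn}{\bf\cite[Problem~1.80C]{Kirby}}
Suppose a nontrivial surgery on a null-homotopic knot in a closed $3$--manifold fibres over the circle. Must the knot be fibred, and must the slope be the longitude?
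\end{qusn}

Ni's examples in \cite{NiSurg} show that the slope need not be the longitude. By Case 1) of Theorem~\ref{Main}, the knot is nevertheless fibred whenever this happens.

For the zero surgery, Ni reformulated the question as follows. A null-homologous knot in a closed manifold has {\it Property~G} \cite[Definition~1.3]{NiG} if

\noindent(G1) every taut, possibly disconnected, Seifert surface caps off to a taut surface in the zero surgery, and

\noindent(G2) whenever the class of a capped Seifert surface is a fibre class of the zero surgery, the knot is fibred in the class of that Seifert surface.

\begin{conj}{\bf\cite[Conjecture~1.9]{NiG}}\label{ConjG}
Every null-homotopic knot has Property~G.
\end{conj}

Gabai \cite{G3} proved Property~G for knots in $S^3$. Through Heegaard Floer homology it is known for knots in $L$--spaces \cite{NiFib,AN}, for knots with irreducible exterior in manifolds containing a non-separating sphere \cite{NiSph}, and for knots in torus bundles \cite{NiG}. It is also known in a Seifert class whose smooth $4$--genus in $(Y\times I)\#N\overline{\mathbb{CP}^2}$ is smaller than its Seifert genus \cite{NiG}. Building on work of Hom and Lidman \cite{HL}, Ni \cite{NiR} proved Conjecture~\ref{ConjG} in genus one. Each of these results restricts the manifold, the genus or the $4$--genus. We restrict the null-homotopy instead.

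To describe examples, suppose $L$ bounds a {\it clasp disk} $\Delta$, that is, an immersed disk whose only singularities are disjoint clasps. The $i$th clasp has a sign $\epsilon_i$ and a double point loop $g_i\in\pi_1(Y)$, defined up to inversion. Call a set of clasps {\it independent} if $g_i\ne1$ for each of its members, and $g_i\ne g_l^{\pm1}$ for any two members of opposite signs.

\begin{prop}\label{Clasp}
Suppose a nontrivial knot $L$ bounds a clasp disk $\Delta$. Then $L$ has an efficient null-homotopy in each of the following cases.

\noindent{\rm a)} The clasps are independent, or become so after discarding at most $\frac12|\sum\epsilon_i|$ of them.

\noindent{\rm b)} The surface $\partial\Nd(\Delta)$ is incompressible in $Y-\mathrm{int}(\Nd(\Delta))$.
\end{prop}

Condition a) allows any number of clasps of both signs, knotted and linked in any way. It holds, for instance, if no $g_i$ is trivial and at least three quarters of the clasps have the same sign. Condition b) asks nothing of the $g_i$.

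The method also controls the Thurston norm $x$ when $X_0$ is not fibred.

\begin{thm}\label{Norm}
Suppose $L$ is nontrivial and has an efficient null-homotopy, and $X_0$ contains no non-separating sphere or disk. If $\phi\in\homo^1(X_0;\mathbb Z)$ takes the value $1$ on the core of the surgery, then
$$x_{X_0}(\phi)=x_M(\phi|_M)-1.$$
\end{thm}

\begin{cor}\label{PropG}
Suppose $Y$ is closed and $M$ has no $S^1\times S^2$ summand. If $L$ is nontrivial and has an efficient null-homotopy, then $L$ has Property~G.
\end{cor}

\begin{rem}
We do not prove Conjecture~\ref{ConjG} in full, and we do not know whether every null-homotopic knot has an efficient null-homotopy. The hypothesis is needed to absorb the exceptional faces in the proof of Proposition~\ref{Count}. We also leave open the case $|[K]\cdot[F]|\ge2$, which can occur only if $b_1(Y)>0$.
\end{rem}

The counting argument in Section~2 adapts Klyachko's car motion for equations of exponent sum one \cite{Kl,FR}. Chen \cite{Ch} obtained inequalities of the same kind for surfaces mapped to HNN extensions, under a relative freeness hypothesis. Our substitute for that hypothesis comes from the loop theorem and from tubing and compressing a minimal surface, as in \cite{CGLS}. The index we use is that of Scharlemann \cite{Sch1}, and the use of singular surfaces to study null-homotopic knots follows Lackenby \cite{La}. Lemma~\ref{TwoSided} is a version of an argument of Gabai \cite{G3}, as developed in \cite{Gh,NiFib,NiSurg}.

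Section~2 proves the basic inequality, and Section~3 applies it to arcs in product manifolds. Theorems~\ref{Norm} and~\ref{Main} are proved in Sections~4 and~5, and Proposition~\ref{Clasp} in Section~6.

\section{Preliminaries on singular surfaces}

In this section we define an index for singular surfaces in the exterior of an arc, and give a criterion for it to be large.

\begin{defn}
A {\it slab} $(N,\kappa)$ consists of a $3$--manifold $N$ with $\partial N=N_-\cup V\cup N_+$, and a proper arc $\kappa$ oriented from $N_-$ to $N_+$. Here $N_-,N_+$ are disjoint subsurfaces, and $V$ is a union of tori and of annuli joining $N_-$ to $N_+$. Let $E$ be the exterior of $\kappa$, let $E_\pm=N_\pm\cap E$, and let $A\subset\partial E$ be the annulus around $\kappa$.
\end{defn}

We identify $A$ and each annulus of $V$ with $S^1\times I$, and call the arcs $\mathrm{point}\times I$ {\it vertical segments}. They are oriented upward, from $N_-$ to $N_+$. Any spanning arc can be homotoped to a vertical segment by dragging its ends, so the choice of identification will not matter.

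\begin{defn}
A {\it picture} is a map $f\co(P,\partial P)\to(E,\partial E)$ of a compact oriented surface, such that $\partial P\cap f^{-1}(A\cup V)$ consists of finitely many {\it vertical arcs}, each mapped homeomorphically onto a vertical segment. They are called $A$--arcs or $V$--arcs, and their numbers are $a(P)$ and $v(P)$. The orientation of $\partial P$ makes each of them upward or downward.

An upward and a downward $A$--arc {\it cancel} if they are joined by a path in $P$ whose image is homotopic in $N$, rel endpoints, into $\Nd(\kappa)$. Let $c(P)$ be the largest number of disjoint cancelling pairs.
\end{defn}

Put $\iota(P)=\frac12(a(P)+v(P))-\chi(P)$. Upward and downward arcs alternate on each boundary circle. So a component of $P$ has $\iota<0$ only if it is a sphere, or a disk without vertical arcs. We call such components {\it trivial}. The {\it index} $I(P)$ is the sum of $\iota$ over the nontrivial components.

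\begin{defn}
A slab is {\it long} if every picture in it satisfies
$$I(P)\ge a(P)-2c(P).$$
\end{defn}

We will simplify pictures by the following moves.

\noindent(M1) Cut $P$ along a circle whose image is null-homotopic in $E$, and cap off both new boundary circles with singular disks.

\noindent(M2) Cut $P$ along a proper arc which misses the vertical arcs and whose image is homotopic rel endpoints into $E_\pm$, or along a circle whose image is essential in $E$ and homotopic into $E_\pm$. Then push the new boundary into $E_\pm$.

\noindent(M3) Discard trivial components, or homotope $f$ through pictures.

\begin{lem}\label{Moves}
The moves preserve $a$, and increase neither $I$ nor $c$.
\end{lem}
\begin{proof}
The three kinds of cut lower $\iota$ by $2$, $1$ and $0$ respectively. A trivial piece split off by the first has $\iota\ge-2$, and one split off by the second has $\iota=-1$. The third splits off no trivial piece. Hence $I$ does not increase. A path in the new picture can be pushed off any added disks, and then comes from the old picture. Hence $c$ does not increase.
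\end{proof}

Let $R\subset N$ be a proper oriented surface meeting $\Nd(\kappa)$ in meridian disks in the interior of $N$. Let $N'$ and $E'$ be obtained by cutting $N$ and $E$ along $R$. Let $\Sigma_-\subset\partial N'$ be the union of the pieces of $N_-$ with the copy of $R$ on which the positive normal points into $N'$. Let $\Sigma_+$ be the union of the pieces of $N_+$ with the other copy of $R$. The components of $\partial R\cap N_\pm$ are called {\it seams}.

A {\it turn} is a subarc $\tau\subset\kappa$ between consecutive points of $\kappa\cap R$ of opposite signs. Both ends of $\tau$ lie on the same one of the surfaces $\Sigma_\pm$. Let $\Sigma_\tau$ be the result of tubing that surface along $\tau$. Note that $\Sigma_\tau\cap E'$ is a subsurface of $\partial E'$, obtained from $\Sigma_\tau$ by removing a disk at each remaining intersection with $\kappa$.

\begin{prop}\label{Count}
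Suppose $R$ satisfies the following conditions.

\noindent{\rm(R1)} Some point of $\kappa\cap R$ is negative, while the first and last are positive. Each vertical segment of $V$ meets $R$ at least twice, always positively.

\noindent{\rm(R2)} No component of $\Sigma_\pm$ is a sphere, closed seams are essential in $N$, and the surfaces $\Sigma_\pm\cap E'$ are incompressible in $E'$.

\noindent{\rm(R3)} For each turn $\tau$, every simple closed curve in $\Sigma_\tau\cap E'$ which bounds a disk in $E'$ also bounds a disk in $\Sigma_\tau$.

\noindent Then the slab is long.
\end{prop}

\begin{proof}
Let $P$ be a picture. By Lemma~\ref{Moves} we are free to apply the moves. We may thus assume that $P$ has no trivial components and that $f$ is transverse to $R$. We also assume that $\Gamma=f^{-1}(R)$ has as few endpoints over $E_\pm$ as possible, and subject to this, as few circles as possible.

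Call the arcs of $\Gamma$ {\it edges}. The arcs into which their endpoints divide $\partial P$ are {\it corners}, and the components of $P$ cut along $\Gamma$ are {\it faces}. Each face is mapped to $E'$.

\medskip
{\noindent\bf Step 1.} No face is a disk whose boundary is mapped into $\Sigma_\pm$.

By (R2) and the loop theorem, the boundary of such a face would be null-homotopic in $\Sigma_\pm\cap E'$. This surface is glued from $R\cap E$ and pieces of $E_\pm$ along the seams, which are $\pi_1$--injective.

If the boundary crosses no seam, then either the face is a trivial component of $P$, or it is bounded by a circle of $\Gamma$ which is null-homotopic in $R\cap E$. Such a circle can be removed by (M1). If the boundary crosses a seam, then one of its edges is homotopic rel endpoints into a seam within $R\cap E$, or one of its corners is so within $E_\pm$. Applying (M2) to the edge, or homotoping the corner across the seam, removes two endpoints of $\Gamma$. Each possibility contradicts our choice of $P$.

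\medskip
{\noindent\bf Step 2.} We assign a time to each endpoint and a duration to each corner.

Let $\tau_1,\dots,\tau_q$ be the turns, in their order along $\kappa$. By (R1), $q$ is even and $q\ge2$. Put $\Pi=2(q-1)$. An endpoint $p$ of $\Gamma$ is positive or negative according to the direction in which $\partial P$ crosses $R$ at $p$. The two ends of an edge have opposite signs. Define $t(p)\in\mathbb Z/\Pi\mathbb Z$ as follows.

\begin{itemize}
\item Suppose $p$ is on an $A$--arc, over a point of $\kappa\cap R$ preceded by exactly $i$ turns. Then $t(p)=i$ if the arc is upward, and $t(p)=1-i$ if it is downward.
\item Over $E_-$, positive points have time $0$ and negative points have time $1$.
\item Over $E_+$, positive points have time $q$ and negative points have time $q-1$.
\item On an upward $V$--arc, the first point has time $0$ and the others have time $q$. On a downward $V$--arc, the first point has time $q-1$ and the others have time $1$.
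\end{itemize}
Positive points have even times and negative points have odd times. Since $1-q\equiv q-1$, the lowest point of each vertical arc obeys the rule for $E_-$, and the highest point obeys the rule for $E_+$.

A corner from $p$ to $p'$ is given an integer duration $d\equiv t(p')-t(p)\pmod\Pi$.
\begin{itemize}
\item A corner inside an $A$--arc has duration $1$ if it runs along a turn, and $0$ otherwise.
\item The first corner inside a $V$--arc has duration $2-q$, and the others have duration $0$.
\item For a corner meeting $f^{-1}(E_-)$, both times lie in $\{0,1\}$. For one meeting $f^{-1}(E_+)$, both lie in $\{q-1,q\}$. In these cases $d$ is the difference of the two integers.
\end{itemize}
Every duration is at most $1$. A corner which leaves a vertical arc into $E_-$ starts at time $1$, and one which enters a vertical arc from $E_-$ ends at time $0$. So neither has duration $1$, and the same is true at $E_+$. The corners of duration $1$ are therefore of the following four kinds:
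\begin{equation}\label{Table}
\begin{array}{c|c|c|c|c}
\text{corner}&\text{up along }\tau_i&\text{down along }\tau_i&\text{inside }E_-&\text{inside }E_+\\ \hline
\text{starting time}&i-1&1-i&0&q-1
\end{array}
\end{equation}

Write $a=a(P)$ and $v=v(P)$. The corners inside an $A$--arc have total duration $q$, and those inside a $V$--arc have total duration $2-q$. Each of the $a+v$ stretches between consecutive vertical arcs contributes $-1$. A boundary circle without vertical arcs contributes $0$. The sum of all durations is therefore
\begin{equation}\label{Total}
qa+(2-q)v-(a+v)=\Pi\cdot\frac{a-v}2.
\end{equation}

\medskip
{\noindent\bf Step 3.} We bound the number of disk faces.

For an edge traversed from $p$ to $p'$, let its {\it gap} be the least positive integer congruent to $t(p)-t(p')$ modulo $\Pi$. The two times have opposite parity. So the gap lies in $[1,\Pi-1]$, and the gaps in the two directions add up to $\Pi$.

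For a face $\Phi$, traverse its oriented boundary, and let $\omega(\Phi)$ be the sum of the gaps of its edges minus the sum of the durations of its corners. The times telescope, so $\omega(\Phi)\equiv0\pmod\Pi$. Corners and edges alternate, so $\omega(\Phi)\ge0$. If there are $e$ edges, then (\ref{Total}) gives
$$\sum_\Phi\omega(\Phi)=\Pi\Big(e-\frac{a-v}2\Big).$$
Call a disk face {\it exceptional} if $\omega=0$, and let $b$ be the number of exceptional faces. Every other disk face has $\omega\ge\Pi$, and the remaining faces have $\chi\le0$. Hence
\begin{equation}\label{Euler}
\chi(P)=\sum_\Phi\chi(\Phi)-e\le b-\frac{a-v}2.
\end{equation}

\medskip
{\noindent\bf Step 4.} We have $b\le2c(P)$.

Let $\Phi$ be exceptional. By Step~1 it has corners. All its gaps and durations equal $1$, so all its corners start at the same time $t$. Consequently its edges all lie on the same side of $R$. There is exactly one $i\in\{1,\dots,q\}$ with $t\equiv\pm(i-1)$. By (\ref{Table}), the boundary of $\Phi$ is mapped into $\Sigma_{\tau_i}\cap E'$. By Step~1 it runs over the tube at least once.

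By (R3) and the loop theorem in its form with a normal subgroup \cite[Theorem~4.2]{Hem}, this loop is null-homotopic in $\Sigma_{\tau_i}$. The two boundary circles of the tube are essential in $\Sigma_{\tau_i}$, since $\Sigma_\pm$ has no sphere components. So the loop must backtrack. That is, between two consecutive passages over the tube it follows a path which is homotopic rel endpoints into one of these circles. The two passages run along $\tau_i$ in opposite directions, and the $A$--arcs containing them cancel.

These two corners start at the same time, so $i-1\equiv1-i\pmod\Pi$. Thus $i=1$ or $i=q$. Each $A$--arc has just one corner along $\tau_1$. So the exceptional faces with $i=1$ give disjoint cancelling pairs, and there are at most $c(P)$ of them. The same holds for $i=q$.

\medskip
Now (\ref{Euler}) gives $I(P)=\frac12(a+v)-\chi(P)\ge a-2c(P)$.
\end{proof}

\section{Arcs in product manifolds}

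Let $G$ be a connected surface other than $S^2$, and let $\kappa\subset G\times I$ be an arc from $G\times0$ to $G\times1$. This is a slab with $V=\partial G\times I$. The arc is {\it vertical} if it is an $I$--fibre for some product structure with the same top and bottom. Equivalently, its exterior is a product sutured manifold.

\begin{prop}\label{Product}
If $\kappa$ is not vertical, then the slab $(G\times I,\kappa)$ is long.
\end{prop}

A {\it level} is a surface isotopic to $G\times\frac12$ with boundary in the interior of $V$. We will use the following standard fact, for $G$ and for other surfaces.

\begin{lem}\label{Level}
Suppose $G'\subset G\times I$ is a connected proper surface which misses $G\times\partial I$, meets each annulus of $V$ in one core circle, and projects to $G$ with degree one. Then $\chi(G')\le\chi(G)$, with equality only if $G'$ is a level.
\end{lem}
\begin{proof}
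The projection is surjective on $\pi_1$, which gives the inequality. In the case of equality it is also injective, since surface groups are Hopfian. Now apply \cite[Proposition~3.1]{Wa}.
\end{proof}

The next two lemmas provide the base and the inductive step.

\begin{lem}\label{Disk}
Proposition~\ref{Product} holds if $G$ is a disk.
\end{lem}
\begin{proof}
Here $E$ is the exterior of a nontrivial knot, so $\partial E$ is incompressible. It suffices to consider a connected picture $P$, with $a_+$ upward and $a_-$ downward $A$--arcs. Any two $A$--arcs of opposite directions cancel, because $N$ is a ball. Thus $a-2c=|a_+-a_-|$, and we may assume this is positive.

Then $\partial P$ has nonzero intersection number with the core of $A$, so $P$ is not a disk. Upward and downward vertical arcs are equal in number, so $v\ge|a_+-a_-|$. Hence $I(P)\ge\frac12(a+v)\ge|a_+-a_-|$.
\end{proof}

\begin{lem}\label{Cut}
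The slab $(G\times I,\kappa)$ is long in each of the following cases.

\noindent{\rm1)} Some disjoint levels, each meeting $\kappa$ transversely once, cut it into slabs of which at least one is long.

\noindent{\rm2)} Cutting along $W=\sigma\times I$ yields a long slab, where $\sigma\subset G$ is a non-separating circle or proper arc and $W\cap\kappa=\emptyset$.
\end{lem}
\begin{proof}
Let $P$ be a picture without trivial components.

1) Each level is incompressible in $E$, since no sphere in $G\times I$ meets $\kappa$ once. Using (M1), remove the circles in the preimage of the levels which bound disks in $P$. We may assume that each vertical arc crosses each level once. Cutting $P$ along the preimage preserves the total of $\iota$ and creates no trivial components. So the part $P'$ lying in the long slab has $I(P')\le I(P)$. It also has $a(P')=a(P)$ and $c(P')\le c(P)$.

2) Using (M1) and (M2), remove from $f^{-1}(W)$ all circles, and all arcs with both ends over $E_-$ or both over $E_+$. Cutting along a remaining arc raises $\chi$ by $1$ and $v$ by $2$, and creates no trivial component. This gives a picture in the long slab with the same $I$ and $a$, and with no larger $c$.
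\end{proof}

Now suppose $G$ is not a disk. If $G$ has positive genus, let $\sigma\subset G$ be a non-separating circle. Otherwise let $\sigma$ be an arc joining two different boundary components. Choose it so that $\sigma\times\partial I$ misses the ends of $\kappa$.

Take a map $g\co G\to\mathbb R/\mathbb Z$ with regular level set $g^{-1}(0)=\sigma$. We require $g$ to be a homeomorphism on the boundary circles meeting $\sigma$, and an irrational constant on the others. For $m\ge1$ put
$$\Theta_m^\pm=\{(y,s)\in G\times I\mid ms\pm g(y)=0\text{ in }\mathbb R/\mathbb Z\},$$
co-oriented by increasing $s$. This surface is a chain of $m$ copies of $G$ cut along $\sigma$. It is connected and $\pi_1$--injective, and it meets $G\times\partial I$ in $\sigma\times\partial I$.

A {\it $\pm$--staircase} is the image of some $\Theta_m^\pm$ under an isotopy fixed on $G\times\partial I$. After an isotopy away from $\kappa$, a staircase agrees with $\Theta_m^\pm$ near $\partial(G\times I)$, and we assume this when convenient. Let $\nu^\pm$ be the least number of negative intersections of $\kappa$ with a $\pm$--staircase.

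\begin{lem}\label{Stair}
If $\nu^+>0$ or $\nu^->0$, then the slab is long.
\end{lem}
\begin{proof}
Suppose $\nu^+>0$, the other case being the same. Let $R$ be a $+$--staircase realizing $\nu^+$. The oriented sum of $R$ with a level close to $G\times0$ or $G\times1$ is again a $+$--staircase, with $m$ increased by one and with the same negative points. So we may assume that (R1) holds.

The manifold $N'$ is a product with bottom $\Sigma_-$ and top $\Sigma_+$. These surfaces are connected and have nonempty boundary. A copy of $\Sigma_\pm$ pushed into $N'$ is, after an adjustment near its boundary, one of the two sums just described. Hence every level of the product $N'$ gives a $+$--staircase, and has at least $\nu^+$ negative points. The pushed-in copies of $\Sigma_\pm$ have exactly $\nu^+$.

Suppose $\Sigma_\pm\cap E'$ has a compressing disk in $E'$. Its boundary bounds a disk in $\Sigma_\pm$ which meets $\kappa$. The two disks form a sphere bounding a ball, so the second disk contains a negative point. Exchanging the disks gives a level of $N'$ with fewer than $\nu^+$ negative points, which is impossible. This proves (R2).

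Suppose (R3) fails for a turn $\tau$. Push $\Sigma_\tau$ into $N'$ and compress it along the given disk. The result has the same boundary and Euler characteristic as $\Sigma_\pm$. It has no sphere components, since the compressing curve is essential in a connected surface with boundary. A component with nonempty boundary has nonzero degree, and so contains the whole boundary. By Lemma~\ref{Level} it is a level of $N'$. One end of $\tau$ was negative, so this level has fewer than $\nu^+$ negative points. This contradiction proves (R3), and Proposition~\ref{Count} applies.
\end{proof}

\begin{lem}\label{TwoSided}
Suppose $\nu^+=\nu^-=0$. Then there are disjoint levels, each meeting $\kappa$ once, such that each of the resulting slabs contains a non-separating vertical annulus or rectangle disjoint from $\kappa$.
\end{lem}
\begin{proof}
Let $R^+$ and $R^-$ be staircases isotopic to $\Theta^+_m$ and $\Theta^-_{m'}$ which meet $\kappa$ only positively. Make them standard near the boundary and transverse in the interior.

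We may assume that no circle of $R^+\cap R^-$ bounds a disk in either surface. Indeed, such a circle bounds disks in both. Take an innermost disk in $R^+$, and use a parallel copy of it to replace the corresponding disk in $R^-$. This is an isotopy which reduces the number of circles. It creates no negative point. For if the copy receives the reversed orientation, then the two disks have opposite intersection numbers with $\kappa$, and hence both miss $\kappa$.

Let $Z$ be the oriented sum of $R^+$ and $R^-$. We join the two surfaces along $\sigma\times\partial I$ as well, and push the result off $G\times\partial I$. Put $k=m+m'$. For the standard staircases this construction gives $k$ levels. In general, therefore, $Z$ has degree $k$ over $G$, it has $k$ coherently oriented boundary circles in each annulus of $V$, and $\chi(Z)=k\chi(G)$. No component of $Z$ is a disk, since $G$ is not a disk. No component is a sphere, since a closed component is a union of pieces of $R^\pm$ bounded by double circles, and none of these pieces is a disk.

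Each component of $Z$ misses $G\times0$, so it separates $G\times I$ and has degree $0$ or $\pm1$. Its degree is also the number of its intersections with $\kappa$, all of which are positive. Thus $Z$ has $k$ components $G_1,\dots,G_k$ of degree one, each meeting $\kappa$ once. The other components are closed and miss $\kappa$. Lemma~\ref{Level} and the equation $\chi(Z)=k\chi(G)$ show that each $G_i$ is a level and that the other components are tori. Number the levels from the bottom up, and put $G_0=G\times0$ and $G_{k+1}=G\times1$.

Let $J$ be the region between $G_i$ and $G_{i+1}$. Up to isotopy, $R^+$ is the union of its pieces lying in $Z$ with one thin strip for each double curve. The strips are annuli or rectangles, and their interiors miss $Z\cup\kappa$. The strips at $\sigma\times\partial I$ join $Z$ to $G\times\partial I$. Push the pieces which lie on $G_i$ or $G_{i+1}$ slightly out of $J$. Then $R^+\cap J$ is made of strips and of annuli lying in the tori of $Z$. So it misses $\kappa$, and each of its components is an annulus, or a rectangle with two opposite sides on $V$.

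The class dual to $R^+$ is nonzero in $\homo^1(G\times I)\cong\homo^1(J)$. So some component $W$ of $R^+\cap J$ is dual to a nonzero class in $\homo^1(J)$. This class has nonzero restriction to both $G_i$ and $G_{i+1}$. Hence $W$ meets each of them in a single non-separating curve. It is an incompressible spanning annulus or rectangle, and is therefore vertical for a suitable product structure on $J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Product}]
We use induction on the genus of $G$, and then on the number of its boundary components. By Lemmas~\ref{Disk} and~\ref{Stair}, we may assume that $G$ is not a disk and that $\nu^+=\nu^-=0$. Apply Lemma~\ref{TwoSided}. Since $\kappa$ is not vertical, its part in one of the resulting slabs is not vertical. This part remains non-vertical after we cut along the annulus or rectangle. We obtain a product slab over a simpler connected surface, which is long by induction. Now apply both parts of Lemma~\ref{Cut}.
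\end{proof}

\section{The norm of the zero surgery}

In this section $L$ is nontrivial and has an efficient null-homotopy $f\co Q\to M$. Let $K\subset X_0$ be the core of the surgery, and let $\phi\in\homo^1(X_0;\mathbb Z)$ satisfy $\phi(K)=1$.

Call a surface $S\subset M$ dual to $\phi|_M$ {\it good} if it is incompressible, it has no null-homologous components, and it meets each boundary torus in coherently oriented essential curves. There is a good norm minimizing surface. A good surface meets $T$ in one longitude, so it caps off to a surface $\widehat S\subset X_0$ meeting $K$ once. Cutting $(X_0,K)$ along $\widehat S$ gives a slab $(N,\kappa)$.

\begin{lem}\label{Short}
If $S$ is good, then this slab is not long.
\end{lem}
\begin{proof}
Let $Q$ have $k+1$ boundary components. Since $L$ is nontrivial, Dehn's lemma gives $k\ge1$. Homotope $f$ so that each boundary component crosses $S$ as many times as the absolute value of its weight, and make $f$ transverse to $S$. If a circle of $f^{-1}(S)$ bounds a disk in $Q$, remove it by redefining $f$ near that disk, using the incompressibility of $S$. None of this changes $c(f)$.

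Cut $Q$ along $f^{-1}(S)$. If $j=0$, push the boundary circle of weight zero into $E_-$. After a homotopy we have a picture $P$ with no trivial components, and
$$v(P)=0,\qquad a(P)=k+|j|,\qquad c(P)\le c(f).$$
We have cut along $a(P)/2$ arcs, so $I(P)=-\chi(Q)=k-1$. Efficiency gives $a(P)-2c(P)\ge k>I(P)$.
\end{proof}

\begin{prop}\label{Taut}
Suppose $X_0$ contains no non-separating sphere or disk. If $S$ is good and norm minimizing, then $\widehat S$ is incompressible and norm minimizing.
\end{prop}
\begin{proof}
The hypothesis implies that $\partial X_0$ is incompressible and that $\widehat S$ has no sphere or disk components. In particular $x_M(\phi|_M)=1-\chi(\widehat S)$.

Let $\mathcal R$ be the set of proper oriented surfaces $R\subset N$ which miss $N_\pm$, have no sphere components, and satisfy the following for some $k\ge1$:
\begin{itemize}
\item $R$ is dual to $k\phi$ in $X_0$;
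\item $\partial R$ consists of $k$ coherently oriented cores of each annulus of $V$;
\item $\chi(R)>k\chi(\widehat S)$.
\end{itemize}
Such a surface has no disk components.

\medskip
{\noindent\bf Claim 1.} If the proposition fails, then $\mathcal R\ne\emptyset$.

If $\widehat S$ is compressible, compress a parallel copy of it. No sphere appears, because no component of $\widehat S$ is null-homologous. The result lies in $\mathcal R$.

Otherwise, let $R_0\subset X_0$ be an incompressible norm minimizing surface dual to $\phi$, without null-homologous components. Then $\chi(R_0)>\chi(\widehat S)$. Take its boundary to be coherently oriented and disjoint from $\partial\widehat S$. All spheres are null-homologous, so after exchanging disks we may assume that no circle of $R_0\cap\widehat S$ bounds a disk in either surface.

In the infinite cyclic cover associated with $\phi$, let $u$ and $u_0$ be integer-valued functions which jump by one across the preimages of $\widehat S$ and $R_0$ respectively. The closure of $\{u=i\}$ is a copy of $N$. Let $R^i$ be the frontier of
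$$\{u>i\}\cup\{u=i,\ u_0>0\},$$
pushed into this copy. It is dual to $\phi$ and has the required boundary with $k=1$. It has no sphere components, since none of the pieces from which it is made is a disk or a sphere. For large $n$, the surfaces $R^{-n},\dots,R^n$ together use up one copy of $R_0$ and $2n$ copies of $\widehat S$. Hence some $R^i$ has $\chi(R^i)>\chi(\widehat S)$, and lies in $\mathcal R$.

\medskip
{\noindent\bf Claim 2.} If $\mathcal R\ne\emptyset$, then the slab is long.

Every $R\in\mathcal R$ has a negative intersection with $\kappa$. Otherwise it would meet $K$ in exactly $k$ points, and
$$x(R\cap M)=k-\chi(R)<k\,x_M(\phi|_M)=x_M(k\phi|_M).$$
Choose $R\in\mathcal R$ with the fewest negative points. Compress $R\cap E$ in $E$ as far as possible, discarding any sphere components of $R$ that appear. This keeps $R$ in $\mathcal R$ and adds no negative points. Then add to $R$ a parallel copy of each of $N_-$ and $N_+$. The new $R$ still lies in $\mathcal R$ and has the fewest negative points. It satisfies (R1) and (R2).

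Suppose (R3) fails for a turn $\tau$. By (R2), the offending curve lies on the component of $\Sigma_\tau$ containing the tube. This component has Euler characteristic at most $-2$. Tube $R$ along $\tau$, and compress along the given disk. The result has the same class, boundary and Euler characteristic as $R$. It has no sphere components, because the curve is essential. So it lies in $\mathcal R$, and it has one negative point fewer than $R$. This is a contradiction. Thus (R3) holds, and Proposition~\ref{Count} proves the claim.

\medskip
The two claims and Lemma~\ref{Short} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Norm}]
With $S$ as in Proposition~\ref{Taut}, we have $x_{X_0}(\phi)=-\chi(\widehat S)=x_M(\phi|_M)-1$.
\end{proof}

\section{Surgery on null-homotopic knots}

We now prove Theorem~\ref{Main}, keeping its notation.

\begin{proof}[Proof of Theorem~\ref{Main} in Case {\rm1)}]
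By \cite[Theorem~1.1]{NiSurg}, we may assume that $K\subset F$ and that $\mu$ is the framing given by $F$. Both $\alpha$ and $\lambda$ have distance one from $\mu$. So $X_0$ is obtained from $X$ by changing the monodromy by a power of the Dehn twist along $K$. Thus there is a fibration $\theta\co X_0\to S^1$ for which the core $K_0\subset X_0$ lies in a fibre.

A capped Seifert surface for $L$ is dual to an integral class which takes the value $1$ on $K_0$. Represent this class by a closed $1$--form $\eta$ which is positive along $K_0$. For a large integer $n$, the form $\eta+n\,d\theta$ is nonsingular on $X_0$ and on $\partial X_0$, so it defines a fibration. It agrees with $\eta$ along $K_0$. Hence $K_0$ is a section of this fibration, and $L$ is fibred.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main} in Case {\rm2)}]
Let $\phi$ be dual to $F$, oriented so that $\phi(K)=1$. The restriction of $\phi$ to $T$ is nonzero, and it vanishes on both $\alpha$ and $\lambda$. Hence $\alpha=\lambda$ and $X=X_0$.

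Suppose $F$ is a sphere or a disk. Then $K$ generates $\pi_1(X)$, so any two components of $\partial Q$ with weights of opposite signs cancel. The weights add up to zero. If $Q$ has $k+1$ boundary components, it follows that $2c(f)=k+|j|$. Since $k\ge1$, this contradicts efficiency.

So $X$ contains no non-separating sphere or disk. Let $S$ be good and norm minimizing. By Proposition~\ref{Taut}, $\widehat S$ is incompressible. Each of its components lifts to the infinite cyclic cover $F\times\mathbb R$. Being incompressible and not null-homologous, it is isotopic there to a level. Each component therefore meets $K$. So $\widehat S$ is connected and is isotopic to $F$.

The slab obtained by cutting along $\widehat S$ is now a product. It is not long, by Lemma~\ref{Short}. Proposition~\ref{Product} shows that its arc is vertical. Hence $K$ is isotopic to a section, and $L$ is fibred with fibre $S$.
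\end{proof}

\begin{proof}[Proof of Corollary~\ref{PropG}]
Under these hypotheses, \cite[Theorem~1.1]{NiR} says that $X_0$ has no $S^1\times S^2$ summand. So every sphere in $X_0$ is null-homologous. By Theorem~\ref{Norm}, a taut Seifert surface caps off to a norm minimizing surface. The capped surface has no null-homologous subsurface, since the Seifert surface has none. This is (G1). Case 2) of Theorem~\ref{Main} gives (G2).
\end{proof}

\section{Clasp disks}

In this section we prove Proposition~\ref{Clasp}. Let $f\co Q\to M$ be the null-homotopy given by $\Delta$. Each clasp contributes two boundary components of weight $\epsilon_i$, so $|j|=2|\sum\epsilon_i|$.

\begin{proof}[Proof of Proposition~\ref{Clasp} in Case {\rm a)}]
Lift $\Delta$ to the universal cover of $Y$, and let $\widetilde L$ be its boundary. The two components of $\partial Q$ belonging to the $i$th clasp lie on the tori around $g_i\widetilde L$ and $g_i^{-1}\widetilde L$. The outer component lies on the torus around $\widetilde L$.

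Since $L$ is null-homotopic, $\pi_1(M)\to\pi_1(Y)$ kills $\pi_1(T)$ and factors through $\pi_1(X_0)$. So two cancelling components lie on the same torus in the cover. It follows that every cancelling pair involves one of the discarded clasps. If $b$ clasps are discarded, then $c(f)\le2b$, and hence $2c(f)\le4b\le|j|$.
\end{proof}

For Case b) we use the following part of Scharlemann's theorem \cite[Theorem~6.1]{Sch2}, in the same way as Boileau and Wang \cite[Section~5]{BW}. Let $L$ be a knot in a $3$--manifold $W$ with compressible boundary, and suppose its exterior is irreducible and $\partial$--irreducible. Let $W'$ be the result of a nontrivial surgery on $L$. Then one of the following holds:
\begin{itemize}
\item $W$ is a solid torus and $L$ is a closed braid;
\item $L$ is a cable, and the slope is that of the cabling annulus;
\item any two simple closed curves on $\partial W$ which compress in $W$ and in $W'$, respectively, intersect.
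\end{itemize}

\begin{proof}[Proof of Proposition~\ref{Clasp} in Case {\rm b)}]
The manifold $W=\Nd(\Delta)$ is a handlebody of positive genus. Its fundamental group is free on the double point loops $x_i$. Let $W_0$ be the zero surgery on $L\subset W$.

In the universal cover of $W$, a lift $\widetilde L$ has nonzero linking number with each $x_i\widetilde L$. If $L$ missed a compressing disk of $W$, then all the $x_i$ would lie in a proper free factor, which is impossible. So the exterior of $L$ in $W$ is irreducible and $\partial$--irreducible.

We apply Scharlemann's theorem with $W'=W_0$. A closed braid is not null-homotopic, so the first alternative fails. If $L$ is a $(p,q)$--cable with $p\ge2$, then its companion is null-homologous, as $\homo_1(W)$ is torsion-free. The cabling slope is then $pq\ne0$, so the second alternative fails.

Thus the third holds. The homomorphism $\pi_1(W_0)\to\pi_1(W)$ shows that a curve on $\partial W$ which compresses in $W_0$ is null-homotopic in $W$. By Dehn's lemma, a disjoint parallel copy of it would compress in $W$. Hence $\partial W$ is incompressible in $W_0$.

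By hypothesis $\partial W$ is also incompressible on the other side, so $\pi_1(W_0)\to\pi_1(X_0)$ is injective. Two components of $\partial Q$ which cancel in $X_0$ therefore cancel in $W_0$. But the clasps are independent in $\pi_1(W)$, so the argument of Case a), applied in $W$, shows that no two components cancel. Thus $c(f)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} Y. Ai and Y. Ni, {\it Two applications of twisted Floer homology}, Int. Math. Res. Not. (2009), 3726--3746.

\bibitem{BW} M. Boileau and S. Wang, {\it Degree one maps between small $3$--manifolds and Heegaard genus}, Algebr. Geom. Topol. 5 (2005), 1433--1450.

\bibitem{Ch} L. Chen, {\it The Kervaire conjecture and the minimal complexity of surfaces}, arXiv:2302.09811.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, {\it Dehn surgery on knots}, Ann. of Math. 125 (1987), 237--300.

\bibitem{FR} R. Fenn and C. Rourke, {\it Klyachko's methods and the solution of equations over torsion-free groups}, Enseign. Math. 42 (1996), 49--74.

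\bibitem{G3} D. Gabai, {\it Foliations and the topology of $3$--manifolds III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{Gh} P. Ghiggini, {\it Knot Floer homology detects genus-one fibred knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{Hem} J. Hempel, {\it $3$--Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{HL} J. Hom and T. Lidman, {\it Dehn surgery and non-separating two-spheres}, arXiv:2006.11249.

\bibitem{Kirby} R. Kirby (ed.), {\it Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem{Kl} A. Klyachko, {\it A funny property of sphere and equations over groups}, Comm. Algebra 21 (1993), 2555--2575.

\bibitem{La} M. Lackenby, {\it Dehn surgery on knots in $3$--manifolds}, J. Amer. Math. Soc. 10 (1997), 835--864.

\bibitem{NiFib} Y. Ni, {\it Knot Floer homology detects fibred knots}, Invent. Math. 170 (2007), 577--608.

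\bibitem{NiSurg} Y. Ni, {\it Dehn surgeries that yield fibred $3$--manifolds}, Math. Ann. 344 (2009), 863--876.

\bibitem{NiSph} Y. Ni, {\it Nonseparating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013), 1143--1159.

\bibitem{NiG} Y. Ni, {\it Property G and the $4$--genus}, arXiv:2007.03721.

\bibitem{NiR} Y. Ni, {\it Null-homotopic knots have Property R}, arXiv:2201.10613.

\bibitem{Sch1} M. Scharlemann, {\it Sutured manifolds and generalized Thurston norms}, J. Differential Geom. 29 (1989), 557--614.

\bibitem{Sch2} M. Scharlemann, {\it Producing reducible $3$--manifolds by surgery on a knot}, Topology 29 (1990), 481--500.

\bibitem{Wa} F. Waldhausen, {\it On irreducible $3$--manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
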